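\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand\Al{{\mathcal A}}
\newcommand\B{{\mathcal B}}
\newcommand\Co{{\mathcal C}}
\newcommand\Lp{{\mathcal L}}
\newcommand\Rp{{\mathcal R}}
\newcommand\Se{{\mathcal S}}
\newcommand\Weight{{\mathcal W}}
\newcommand\C{{\mathbb C}}
\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\ve{\varepsilon}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\pol}[1]{|#1|_{\rm pol}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Correlations of Gibbs measures]{Gibbs measures on smooth hyperbolic
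sets: a short proof of the expansion of correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gou\"ezel and Liverani proved that the correlations of a Gibbs measure on a
hyperbolic set are given by the powers of a matrix, up to an exponential
error whose rate improves with the smoothness of the data. We give a short
proof of their theorem in its full range of regularities. Once a fine Markov
partition is magnified, every branch of the map is almost linear, and
Taylor's formula splits the transfer operator in one step into a finite rank
part and a small part.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that a diffeomorphism is topologically mixing on a compact locally
maximal hyperbolic set. By the work of Sinai, Ruelle and Bowen, a H\"older
potential on this set has exactly one equilibrium measure, for which the
correlations of H\"older observables decay exponentially \cite{Bo}. The proof
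goes through a subshift of finite type, and it also yields the first terms of
an asymptotic expansion of the correlations \cite{Ru87}. However, the usual
function spaces over a subshift only record H\"older regularity. The precision
of this expansion therefore does not benefit from higher derivatives.

For SRB measures this obstacle was removed by the anisotropic spaces of
\cite{BKL,GL06,BT07,BT08}. General Gibbs measures were treated by Gou\"ezel
and Liverani in \cite{GL08}. They let a truncated transfer operator act on
generalized differential forms, and obtain quasi-compactness from a
Lasota--Yorke inequality and a compact embedding. Further arguments are then
needed to compute the spectral radius, to exclude Jordan blocks, to prove
uniqueness of conformal leafwise measures, and to recognize the resulting
measure as the Gibbs measure.

We give a shorter proof of their main theorem. We use a Markov partition, but
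only to list the branches of the map and to control their total weight. All
the smoothness is carried by graphs in smooth charts. Since the partition can
be as fine as we like, we may magnify it until each branch is $\Co^r$ close to
a linear map $(u,s)\mapsto(A^{-1}u,Bs)$ and the potential is almost constant.

The linear case explains the whole estimate. Pulling back a graph
$u=\gamma(s)$ which carries a test function $b(s)$ gives
\[
(\gamma,b)\longmapsto (A\gamma\circ B,\ b\circ B).
\]
Let $h(\gamma,b)$ be linear in $b$, and compose it with this map. Its
derivative of order $p$ in $\gamma$ gains a factor $\norm{A}^p$. Its
derivatives of lower order gain a factor $\norm{B}^q$, once Taylor polynomials
are subtracted from their arguments. These polynomials form a finite
dimensional space.

The proof is organized as follows.
\begin{enumerate}
\item In Section \ref{sec:space} we define a Banach space of such functions
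$h$. It is generated by unstable graphs, and pairing two graphs just means
evaluating at their intersection point.
\item In Section \ref{sec:dyn} we show that the linear estimate survives a
small perturbation. This is Lemma \ref{lem:main}, the core of the paper.
\item It follows in Section \ref{sec:spec} that the transfer operator is a
finite rank perturbation of an operator with small spectral radius. Neither a
compact embedding nor an iteration of the estimate is needed.
\item In Section \ref{sec:measure} we express the correlations through this
operator, by approximating the Gibbs measure with finite orbits.
\item In Section \ref{sec:end} we remove a constant by passing to an iterate,
we handle potentials depending on the stable direction by passing to the
Grassmannian, and we read off the peripheral spectrum from mixing.
\end{enumerate}

\begin{rem}
The only dynamical result we quote is the classical Theorem \ref{thm:bowen}
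on coding and equilibrium measures. No result about anisotropic spaces is
used. Our norm is nevertheless modelled on that of \cite{GL08}, and several
other ingredients come from earlier papers. They are credited in Section
\ref{sec:relations}.
\end{rem}

We now state the theorem. Let $U$ be an open subset of a manifold $X$, and let
$T:U\to X$ be a $\Co^r$ diffeomorphism onto its image, with $r>1$ real. We
assume that $\Lambda=\bigcap_{n\in\Z}T^nU$ is a nonempty compact hyperbolic
set on which $T$ is topologically mixing. Write $d_u$ and $d_s$ for the
dimensions of $E^u$ and $E^s$. Fix $\lambda>1>\nu>0$ such that, for some $K$
and all $n\geq0$,
\begin{equation}\label{eq:hyp}
\norm{DT^{-n}|_{E^u}}\leq K\lambda^{-n},\qquad
\norm{DT^{n}|_{E^s}}\leq K\nu^{n}.
\end{equation}
There are two classes of potentials. The class $\Weight^1$ consists of the
real $\Co^r$ functions on $U$, and for these we put $\bar\phi=\phi|_\Lambda$.
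The class $\Weight^0$ consists of the real $\Co^{r-1}$ functions on the
Grassmannian of tangent $d_s$-planes over $U$, and for these we put
$\bar\phi(x)=\phi(x,E^s(x))$.

\begin{thm}[{\cite[Theorem 1.2 or 1.1, depending on the version]{GL08}}]\label{thm:main}
Let $\iota\in\{0,1\}$ and $\phi\in\Weight^\iota$. Take an integer $p\geq1$ and
a real number $q>0$ with $p+q\leq r-1+\iota$, and take
$\sigma>\max(\lambda^{-p},\nu^q)$. The potential $\bar\phi$ has a unique
equilibrium measure $\mu$. Moreover, one can find a finite dimensional space
$F$, an endomorphism $M$ of $F$, bounded linear maps $\tau_1:\Co^p(U)\to F$
and $\tau_2:\Co^q(U)\to F'$, and a constant $K$ such that
\begin{equation}\label{eq:main}
\left|\int\psi_1\cdot\psi_2\circ T^n\dd\mu-\tau_2(\psi_2)M^n\tau_1(\psi_1)\right|
\leq K\sigma^n|\psi_1|_{\Co^p(U)}|\psi_2|_{\Co^q(U)}
\end{equation}
for all $\psi_1\in\Co^p(U)$, $\psi_2\in\Co^q(U)$ and $n\geq0$. The number $1$
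is a simple eigenvalue of $M$, and all other eigenvalues have modulus less
than $1$.
\end{thm}

The statement in \cite{GL08} also assumes $q\geq\iota$. Our proof does not
need this hypothesis.

\tableofcontents

\section{The functional space}\label{sec:space}

Sections \ref{sec:space} to \ref{sec:measure} prove the following version of
the theorem, in which a constant factor is lost.

\begin{prop}\label{prop:core}
There is a constant $C_0$, depending only on $p$, $q$ and $\dim X$, with the
following property. Assume that $T$ and $\phi:U\to\R$ are $\Co^{p+q}$, and
that $\norm{DT^{-1}|_{E^u}}\leq\lambda^{-1}$ and $\norm{DT|_{E^s}}\leq\nu$. If
$C_0\max(\lambda^{-p},\nu^q)<\sigma<1$, then \eqref{eq:main} holds for some
$F$, $M$, $\tau_1$, $\tau_2$ and $K$.
\end{prop}

Nothing is claimed here about the spectrum of $M$.

\subsection{Conventions}
Until the end of Section \ref{sec:measure} we work under these assumptions,
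and we set
\[
r=p+q,\qquad \theta=\max(\lambda^{-p},\nu^q),\qquad \ve=\min(\theta,\nu).
\]
A constant is \emph{universal} if it depends only on $p$, $q$ and $\dim X$.
The letter $C$ and the symbol $O(\cdot)$ always refer to universal constants.
Constants $K$ may also depend on the system and on the choices made below, but
never on times, words or observables. By taking $C_0$ large, we may assume
that $\theta$, $\lambda^{-1}$, $\nu$ and $\ve$ are below any given positive
universal constant.

Let $Y^u\subset\R^{d_u}$ and $Y^s\subset\R^{d_s}$ be the closed unit balls,
and let $Q=Y^u\times Y^s$. For a function $f$ on one of these sets, let
$[f]_\alpha$ be $\sup|D^\alpha f|$ if $\alpha$ is an integer. Otherwise, let it
be the H\"older seminorm of $D^{\lfloor\alpha\rfloor}f$ with exponent
$\alpha-\lfloor\alpha\rfloor$. The $\Co^\alpha$ norm $|f|_\alpha$ is the maximum
of $[f]_0,\dots,[f]_{\lfloor\alpha\rfloor}$ and $[f]_\alpha$. We freely use the
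standard bounds in these norms for products, for compositions with $\Co^r$
maps, and for implicit functions. For $\alpha>0$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
|f-P|_\alpha\leq C[f]_\alpha,
\end{equation}
where $P$ is the Taylor polynomial of $f$ at $0$ of degree
$\lceil\alpha\rceil-1$.

\subsection{Pairs of graphs}
A \emph{stable pair} $(\gamma,b)$ consists of a map $\gamma:Y^s\to\R^{d_u}$
with $|\gamma|_r\leq\ve$ and a function $b\in\Co^q(Y^s,\C)$. An
\emph{unstable pair} $(\beta,a)$ consists of a map $\beta:Y^u\to\R^{d_s}$ with
$|\beta|_r\leq\ve$ and a function $a\in\Co^p(Y^u,\C)$. By the contraction
principle, the graphs $\{u=\gamma(s)\}$ and $\{s=\beta(u)\}$ meet at a single
point $(u_0,s_0)$, which is interior to $Q$. Put
\[
h_{\beta,a}(\gamma,b)=a(u_0)\,b(s_0).
\]
This makes sense whenever $|\gamma|_1\leq1/2$ and $b$ is continuous. Let $\Se$
be the vector space spanned by the functions $h_{\beta,a}$ on this larger set
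of pairs $(\gamma,b)$.

Let $h\in\Se$, $0\leq k\leq p$, $|\gamma|_r\leq\ve$ and $b\in\Co^k$. For
$v_1,\dots,v_k\in\Co^r(Y^s,\R^{d_u})$, define
\[
h^{(k)}(\gamma;v_1,\dots,v_k;b)
=\partial_{t_1}\cdots\partial_{t_k}\big|_{t=0}\,
h\Bigl(\gamma+\sum_l t_lv_l,\ b\Bigr).
\]

\begin{lem}\label{lem:jets}
For $h=h_{\beta,a}$, this quantity is linear in each of $v_1,\dots,v_k,b$. It
involves only the $k$-jets of $\gamma$ and $b$ at $s_0$, and the $(k-1)$-jets
of the $v_l$ at $s_0$. Its modulus is at most
$C|a|_p|b|_k\prod_l|v_l|_{k-1}$.
\end{lem}
\begin{proof}
The intersection point solves $s=\beta(u)$, $u=\gamma(s)+\sum t_lv_l(s)$.
Differentiating $a(u)b(s)$ implicitly, we obtain a universal polynomial in the
entries of $(1-D\beta\,D\gamma)^{-1}$ and in the derivatives of order at most
$k$ of the data at $(u_0,s_0)$. Each $v_l$ comes with a factor $t_l$, which
must absorb the derivative $\partial_{t_l}$. So $v_l$ occurs exactly once in
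each monomial, and it is differentiated at most $k-1$ times.
\end{proof}

Consequently $h^{(k)}$ extends by continuity to $v_l\in\Co^{k-1}$.

We will need the chain rule for these derivatives. For
$I\subset\{1,\dots,k\}$, write $\partial_I$ for
$\prod_{l\in I}\partial_{t_l}$ evaluated at $t=0$. Suppose that
$\Gamma_t(s)$ and $b_t(s)$ are $\Co^k$ in $(t,s)\in\R^k\times Y^s$ for $t$ near
$0$, and that $|\Gamma_0|_r\leq\ve$. Then
\begin{equation}\label{eq:chain}
\partial_{\{1,\dots,k\}}\,h(\Gamma_t,b_t)
=\sum h^{(m)}\bigl(\Gamma_0;\partial_{I_1}\Gamma,\dots,\partial_{I_m}\Gamma;
\partial_{I_0}b\bigr).
\end{equation}
The sum runs over all subsets $I_0$, possibly empty, and all partitions of the
complement of $I_0$ into $m\geq0$ nonempty sets $I_1,\dots,I_m$. Note that
\begin{equation}\label{eq:count}
|I_0|\leq k-m,\qquad |I_l|\leq k-m+1\quad(1\leq l\leq m).
\end{equation}
To check \eqref{eq:chain}, take $h=h_{\beta,a}$. By Lemma \ref{lem:jets} and
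\eqref{eq:count}, both sides depend only on the $k$-jets of $\Gamma$ and $b$ at
$(0,s_0)$. Working near this point, we may thus replace $\Gamma$ and $b$ by
polynomials. The formula is then the usual chain rule in finite dimension.

\subsection{The norm}
For $h\in\Se$, let
\begin{equation}\label{eq:norm}
\norm{h}=\max_{0\leq k\leq p}\ \sup\,
\bigl|h^{(k)}(\gamma;v_1,\dots,v_k;b)\bigr|,
\end{equation}
where the supremum is taken over
\[
|\gamma|_r\leq\ve,\qquad |v_l|_{q+k-1}\leq1,\qquad |b|_{q+k}\leq1.
\]
It is enough to use smooth $v_l$. Indeed, dilating and mollifying approximates
$v_l$ in $\Co^{k-1}$ without increasing $|v_l|_{q+k-1}$. By Lemma
\ref{lem:jets} and the case $k=0$ of the definition,
\begin{equation}\label{eq:basic}
\norm{h_{\beta,a}}\leq C|a|_p,\qquad |h(\gamma,b)|\leq\norm{h}\,|b|_q
\end{equation}
for all unstable pairs $(\beta,a)$ and all stable pairs $(\gamma,b)$. Let $\B$
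be the Banach space obtained by completing $\Se$ modulo the elements of
seminorm zero.

Finally, consider the linear forms
\[
h\longmapsto h^{(k)}(0;P_1,\dots,P_k;P_0),\qquad 0\leq k<p,
\]
where $P_0$ is a monomial of degree less than $r$, and each of $P_1,\dots,P_k$
is such a monomial times a coordinate vector. These forms are continuous on
$\B$, and their number $N_0$ is universal. We write $\pol{h}$ for the maximum
of their moduli.

\section{The dynamics}\label{sec:dyn}

\subsection{Coding}
The following is the classical theory of Sinai, Ruelle and Bowen. See
\cite[Chapters 1, 3 and 4]{Bo}, and also \cite[Chapter 7]{Ru78} or
\cite[Chapters 18 and 20]{KH} for the setting of locally maximal sets. We
write $[w]$ for the cylinder $\{\omega:\omega_0\dots\omega_n=w\}$ defined by a
word $w=w_0\dots w_n$.

\begin{thm}\label{thm:bowen}
A H\"older function $\phi$ on a topologically mixing compact locally maximal
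hyperbolic set $\Lambda$ has a unique equilibrium measure $\mu$, and $\mu$ is
mixing. For every $\eta>0$ there are a two-sided subshift of finite type
$\Sigma$ on a finite alphabet $\Al$, a semiconjugacy $\pi:\Sigma\to\Lambda$
from the shift to $T$, and an invariant probability $\bar\mu$ on $\Sigma$, with
the following properties. We have $\diam\pi[i]\leq\eta$ for all $i\in\Al$, and
$\pi_*\bar\mu=\mu$. Moreover, there are constants $P_\phi$ and $K$ such that
\begin{equation}\label{eq:gibbs}
K^{-1}\bar\mu[w]\leq
\exp\Bigl(\sum_{l=0}^{n-1}\phi(T^l\pi\omega)-nP_\phi\Bigr)\leq K\bar\mu[w]
\end{equation}
for every admissible word $w=w_0\dots w_n$ and every $\omega\in[w]$.
\end{thm}

We write $i\to j$ when the word $ij$ is admissible. All words below are
admissible.

\subsection{Magnified charts}

\begin{lem}\label{lem:charts}
The coding can be chosen together with $\Co^r$ charts $\chi_i:Q\to U$ such
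that $\pi[i]\subset\chi_i(Q)$ and the following holds.
\begin{enumerate}
\item The function $\phi_i=\phi\circ\chi_i$ satisfies $|\phi_i-c_i|_r\leq\ve$
for some constant $c_i$.
\item For each transition $i\to j$ there are linear maps $A$, $B$ and a map
$g=(g^u,g^s)$ on $Q$, with $\norm{A}\leq\lambda^{-1}$, $\norm{B}\leq\nu$ and
$|g|_r\leq\ve^2$, such that for $(u,s),(u',s')\in Q$,
\begin{equation}\label{eq:cross}
T\chi_i(u,s)=\chi_j(u',s')\iff
\begin{cases}u=Au'+g^u(u',s),\\ s'=Bs+g^s(u',s).\end{cases}
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
For each $x\in\Lambda$, choose a local parametrization $\kappa_x$ of $X$ with
$\kappa_x(0)=x$, whose differential at $0$ maps $\R^{d_u}$ and $\R^{d_s}$
isometrically onto $E^u(x)$ and $E^s(x)$. Using a finite atlas and affine
maps, we can arrange that $\kappa_x$ and $\kappa_x^{-1}$ are uniformly $\Co^r$
on balls of uniform size. Given a small $\delta>0$, take a coding with
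$\eta=\delta^2$, pick $x_i\in\pi[i]$, and set
\[
\chi_i(z)=\kappa_{x_i}(\delta z),\qquad c_i=\phi(x_i).
\]
The inclusion $\pi[i]\subset\chi_i(Q)$ and property (1) hold when $\delta$ is
small. The estimates below, as $\delta\to0$, are uniform in the coding and in
the transition.

If $i\to j$, some point of $\pi[i]$ is mapped into $\pi[j]$. Hence
$G_0=\kappa_{x_j}^{-1}T\kappa_{x_i}$ satisfies $|G_0(0)|\leq K\delta^2$. Since
the invariant splitting is continuous, $DG_0(0)$ is at distance $o(1)$ from a
matrix $\diag(A^{-1},B)$ with $\norm{A}\leq\lambda^{-1}$ and
$\norm{B}\leq\nu$. The map $G(z)=\delta^{-1}G_0(\delta z)$ represents $T$ in
the charts $\chi_i,\chi_j$, and $[G]_\alpha\leq K\delta^{\alpha-1}$ for
$1<\alpha\leq r$. Therefore $G-\diag(A^{-1},B)$ tends to $0$ in $\Co^r(2Q)$.

Write $G=(G^u,G^s)$. For $(u',s)\in Q$, the equation $G^u(u,s)=u'$ has a unique
solution $u\in Y^u$, and $u-Au'$ tends to $0$ in $\Co^r$ by the inverse
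function theorem. Substituting this solution in $s'=G^s(u,s)$ gives (2).
\end{proof}

Fix such a coding and such charts. Subtracting a constant from $\phi$, we
assume from now on that $P_\phi=0$.

\subsection{Definition of the operator}
Fix a transition $i\to j$. If $|\gamma|_1\leq1/2$, the contraction principle
gives a unique map $S:Y^s\to Y^s$ solving the first equation below. The other
two equations define the pullback $(\gamma^*,b^*)$ of $(\gamma,b)$:
\begin{equation}\label{eq:pull}
\begin{aligned}
S(s)&=Bs+g^s(\gamma(S(s)),s),\\
\gamma^*(s)&=A\gamma(S(s))+g^u(\gamma(S(s)),s),\\
b^*(s)&=e^{\phi_i(\gamma^*(s),s)}\,b(S(s)).
\end{aligned}
\end{equation}
We still have $|\gamma^*|_1\leq1/2$. Symmetrically, the pushforward
$(\beta_*,a_*)$ of an unstable pair is given by
\begin{gather*}
R(u')=Au'+g^u(u',\beta(R(u'))),\qquad
\beta_*(u')=B\beta(R(u'))+g^s(u',\beta(R(u'))),\\
a_*=\bigl(e^{\phi_i(\cdot,\beta(\cdot))}a\bigr)\circ R.
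\end{gather*}
By \eqref{eq:cross}, the graph of $\gamma^*$ is the part in $Q$ of the preimage
of the graph of $\gamma$. Likewise, the graph of $\beta_*$ is the part in $Q$
of the image of the graph of $\beta$. So $T$ maps the intersection point of
$\beta$ and $\gamma^*$ to that of $\beta_*$ and $\gamma$, which gives
\begin{equation}\label{eq:dual}
h_{\beta,a}(\gamma^*,b^*)=h_{\beta_*,a_*}(\gamma,b).
\end{equation}

\begin{lem}\label{lem:graph}
If $|\gamma|_r\leq\ve$, then $|S-B|_r\leq C\ve^2$ and $|\gamma^*|_r\leq\ve$. If
moreover $b>0$ and $|D\log b|_{r-1}\leq1$, then the same is true of $b^*$. The
corresponding statements hold for the pushforward of unstable pairs.
\end{lem}
\begin{proof}
The implicit function theorem gives $|S|_r\leq C$. Then \eqref{eq:pull} gives
$|S-B|_r\leq C\ve^2$ and $|\gamma^*|_r\leq C\lambda^{-1}\ve+C\ve^2\leq\ve$.
Differentiating $\log b^*=\phi_i(\gamma^*,\cdot)+(\log b)\circ S$, we get
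$|D\log b^*|_{r-1}\leq C(\ve+\nu)\leq1$. For unstable pairs, exchange the roles
of $A$ and $B$.
\end{proof}

By \eqref{eq:dual} and Lemma \ref{lem:graph}, the formula
\[
(\Lp_{ij}h)(\gamma,b)=h(\gamma^*,b^*)
\]
defines a linear map $\Lp_{ij}:\Se\to\Se$.

\subsection{The main inequality}

\begin{lem}\label{lem:main}
For every transition $i\to j$ and every $h\in\Se$,
\[
\norm{\Lp_{ij}h}\leq Ce^{c_i}\bigl(\theta\norm{h}+\pol{h}\bigr).
\]
In particular $\Lp_{ij}$ extends to a bounded operator on $\B$, which satisfies
the same inequality.
\end{lem}
\begin{proof}
Fix $k\leq p$ and data $\gamma,v_1,\dots,v_k,b$ as in \eqref{eq:norm}, with the
$v_l$ smooth. Let $S$ and $\gamma^*$ be given by \eqref{eq:pull}.

\emph{First step: comparison with the linear case.} We show that
\begin{multline}\label{eq:linear}
e^{-c_i}(\Lp_{ij}h)^{(k)}(\gamma;v_1,\dots,v_k;b)\\
=h^{(k)}(\gamma^*;Av_1\circ S,\dots,Av_k\circ S;b\circ S)+O(\ve\norm{h}).
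\end{multline}
Apply \eqref{eq:pull} to $(\Gamma_t,b)$, where $\Gamma_t=\gamma+\sum t_lv_l$ and
$t$ is small. This gives $S_t$, $\Gamma_t^*$ and $b_t^*$, which are
$\Co^{q+k}$ in $(t,s)$. With $y_t=\Gamma_t\circ S_t$, we have
\[
S_t=Bs+g^s(y_t,s),\qquad \Gamma^*_t=Ay_t+g^u(y_t,s).
\]
For nonempty $I$, put $V_I=v_l\circ S$ if $I=\{l\}$, and $V_I=0$ if
$|I|\geq2$. In any formula for a derivative $\partial_I$, errors are measured
in $\Co^{q+k-|I|}$. We claim that
\begin{equation}\label{eq:ind}
\partial_IS=O(\ve),\qquad \partial_Iy=V_I+O(\ve).
\end{equation}
Assume this for all nonempty proper subsets of $I$. Differentiating the
equations for $S_t$ and $y_t$ gives
\[
\partial_IS=D_ug^s(y_0,s)\,\partial_Iy+O(\ve),\qquad
\partial_Iy=D\gamma(S)\,\partial_IS+V_I+O(\ve).
\]
Indeed, the omitted terms involve at most $|I|$ derivatives of $g$ and
$\gamma$, at most $|I|-1$ derivatives of the $v_l$, and quantities
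$\partial_JS$, $\partial_Jy$ with $J\subsetneq I$. All these factors are bounded
in $\Co^{q+k-|I|}$. Each omitted term contains a derivative of $g$ or a factor
$\partial_JS$, so it is $O(\ve)$. Since $D_ug^s$ and $D\gamma$ are $O(\ve)$ in
$\Co^{r-1}$, solving this linear system proves \eqref{eq:ind}.

It follows that, for nonempty $I$,
\[
\partial_I\Gamma^*=AV_I+O(\ve),\qquad e^{-c_i}\partial_Ib^*=O(\ve).
\]
The second estimate holds because every term of $\partial_Ib^*$ contains a
derivative of $\phi_i$ or a factor $\partial_JS$. We also have
$e^{-c_i}b_0^*=b\circ S+O(\ve)$ in $\Co^{q+k}$.

Now apply \eqref{eq:chain} to $h(\Gamma_t^*,e^{-c_i}b_t^*)$. By
\eqref{eq:count}, in a term of order $m$ the arguments $\partial_{I_l}\Gamma^*$
are controlled in $\Co^{q+m-1}$, and the last argument is controlled in
$\Co^{q+m}$. These are exactly the norms required in \eqref{eq:norm}. If $m<k$,
then either $I_0\neq\emptyset$ or some $|I_l|\geq2$, so the term is
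$O(\ve\norm{h})$. The only term with $m=k$ gives \eqref{eq:linear}.

Since $\ve\leq\theta$, it remains to bound the main term of \eqref{eq:linear}.

\emph{Second step: $k=p$.} The main term contains $p$ factors $A$, so it is at
most $C\lambda^{-p}\norm{h}\leq C\theta\norm{h}$.

\emph{Third step: $k<p$.} Let $q\leq\alpha\leq r$ and $|f|_\alpha\leq1$, and put
$m=\lfloor\alpha\rfloor$. Since $|S-B|_r\leq C\ve^2$, the derivative
$D^m(f\circ S)$ differs from $(D^mf\circ S)B^{\otimes m}$ by $O(\ve)$ in
$\Co^{\alpha-m}$. Moreover, $S$ is $2\nu$-Lipschitz. Hence
\[
[f\circ S]_\alpha\leq C\nu^\alpha+C\ve\leq C\theta.
\]
By \eqref{eq:taylor}, $f\circ S$ is the sum of a polynomial of degree less than
$r$ with bounded coefficients and of a term $O(\theta)$ in $\Co^\alpha$.

Apply this to each $Av_l$ with $\alpha=q+k-1$, and to $b$ with $\alpha=q+k$. By
multilinearity, the main term equals
$h^{(k)}(\gamma^*;P_1,\dots,P_k;P_0)+O(\theta\norm{h})$, where the $P_l$ are
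such polynomials. Finally,
\begin{multline*}
h^{(k)}(\gamma^*;P_1,\dots,P_k;P_0)=h^{(k)}(0;P_1,\dots,P_k;P_0)\\
+\int_0^1h^{(k+1)}(t\gamma^*;\gamma^*,P_1,\dots,P_k;P_0)\dd t.
\end{multline*}
The first term on the right is $O(\pol{h})$. The integral is
$O(\ve\norm{h})$, because $k+1\leq p$ and $|\gamma^*|_r\leq\ve$.
\end{proof}

\section{The spectrum of the transfer operator}\label{sec:spec}

The transfer operator acts on families $H=(H_i)\in\B^\Al$ by
\[
(\Lp H)_j=\sum_{i\to j}\Lp_{ij}H_i.
\]

\begin{prop}\label{prop:spec}
There is a universal constant $C_0$ such that $\Lp$ is the sum of a finite
rank operator and of an operator $\Rp$ with spectral radius at most
$C_0\theta$.
\end{prop}
\begin{proof}
The subspace $\B_0=\{h:\pol{h}=0\}$ is closed and has codimension at most
$N_0$. By Auerbach's lemma, $\B/\B_0$ has a basis of unit vectors whose
coordinate forms $\xi_m$ have norm $1$. Lift this basis to vectors $h_m\in\B$
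of norm at most $2$, and put $\Pi h=\sum_m\xi_m(h)h_m$. Then $\Pi$ has finite
rank, $\norm{\Pi}\leq2N_0$, and $1-\Pi$ takes values in $\B_0$. Lemma
\ref{lem:main} gives
\[
\norm{\Lp_{ij}(1-\Pi)}\leq C\theta e^{c_i}.
\]
Define $\Rp$ in the same way as $\Lp$, with $\Lp_{ij}(1-\Pi)$ in place of
$\Lp_{ij}$. Then $\Lp-\Rp$ has finite rank. By \eqref{eq:gibbs} and Lemma
\ref{lem:charts}(1),
\[
\norm{\Rp^n}\leq(C\theta)^n\sum_{w=w_0\dots w_n}e^{c_{w_0}+\dots+c_{w_{n-1}}}
\leq K(C\theta)^ne^{n\ve}\sum_w\bar\mu[w]=K(Ce^\ve\theta)^n.\qedhere
\]
\end{proof}

Let $\sigma>C_0\theta$. By the analytic Fredholm theorem, the spectrum of $\Lp$
in $\{|z|\geq\sigma\}$ consists of finitely many eigenvalues of finite
algebraic multiplicity. Let $\Pi_\sigma$ be the corresponding spectral
projection, $F$ its range, and $M=\Lp|_F$. Then $F$ is finite dimensional, and
\begin{equation}\label{eq:decomp}
\norm{\Lp^n-M^n\Pi_\sigma}\leq K\sigma^n.
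\end{equation}

\section{The invariant measure and its correlations}\label{sec:measure}

\subsection{Approximation by finite orbits}
Given $w=w_0\dots w_n$, a \emph{$w$-orbit} is a sequence of points
$z_l=(u_l,s_l)\in Q$, $0\leq l\leq n$, such that
$T\chi_{w_l}(z_l)=\chi_{w_{l+1}}(z_{l+1})$ for $l<n$. There is exactly one
$w$-orbit with $s_0=0$ and $u_n=0$. To find it, push the graph $\beta=0$
forward along $w$ and intersect the result with the graph $\gamma=0$. For this
orbit, put
\[
x_l(w)=\chi_{w_l}(z_l),\qquad W(w)=\exp\sum_{l=0}^{n-1}\phi(x_l(w)).
\]

Consider two $w$-orbits, and let $\Delta_l\leq2$ be the larger of the distances
between their $u_l$ and between their $s_l$. By \eqref{eq:cross},
$\Delta_l\leq\frac12\max(\Delta_{l-1},\Delta_{l+1})$ for $0<l<n$. Hence
$\Delta_l\leq2^{1-\min(l,n-l)}$. If $\omega\in[w]$, the points $T^l\pi\omega$
define a $w$-orbit, so
\begin{equation}\label{eq:shadow}
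\dist(x_l(w),T^l\pi\omega)\leq K2^{-\min(l,n-l)}.
\end{equation}
Since $\phi$ is Lipschitz near $\Lambda$, this and \eqref{eq:gibbs} give
\begin{equation}\label{eq:weights}
K^{-1}\bar\mu[w]\leq W(w)\leq K\bar\mu[w].
\end{equation}

Define the measures
\[
\mu_{m,k}=\sum_{w=w_0\dots w_{m+k}}W(w)\,\delta_{x_m(w)},\qquad
\mu_L=\frac1{L^2}\sum_{L<m,k\leq2L}\mu_{m,k}.
\]
Their masses are uniformly bounded by \eqref{eq:weights}. In this section,
limits as $L\to\infty$ are taken along a fixed nonprincipal ultrafilter.

\begin{lem}\label{lem:limit}
The measures $\mu_L$ converge weakly to $c\mu$ for some $c>0$.
\end{lem}
\begin{proof}
By \eqref{eq:shadow}, the supports of the $\mu_L$ shrink to $\Lambda$. Let
$\mu_\infty$ be their limit. Since $T_*\mu_{m,k}=\mu_{m+1,k-1}$, the total
variation of $T_*\mu_L-\mu_L$ is at most $K/L$. So $\mu_\infty$ is invariant.
For a continuous function $f\geq0$, \eqref{eq:shadow} and \eqref{eq:weights}
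give, as $m,k\to\infty$,
\[
\mu_{m,k}(f)\leq K\int f(T^m\pi\omega)\dd\bar\mu(\omega)+o(1)=K\mu(f)+o(1).
\]
They also give the reverse inequality with $K^{-1}$. Thus
$K^{-1}\mu\leq\mu_\infty\leq K\mu$, and the ergodicity of $\mu$ concludes the
proof.
\end{proof}

\subsection{Description of the correlations}

\begin{proof}[Proof of Proposition \ref{prop:core}]
For a word $w$, let $(\beta_w,a_w)$ be the unstable pair obtained by pushing
$(0,1)$ forward along $w$. Let $(\gamma_w,b_w)$ be the stable pair obtained by
pulling $(0,1)$ back along $w$. By construction $a_w(0)=b_w(0)=W(w)$. The
bound on logarithmic derivatives in Lemma \ref{lem:graph} therefore gives
\begin{equation}\label{eq:distortion}
|a_w|_r+|b_w|_r\leq CW(w).
\end{equation}
For $w=w_0\dots w_m$, insert the observables by setting
\[
\tilde a_w(u)=a_w(u)\,\psi_1(\chi_{w_m}(u,\beta_w(u))),\qquad
\tilde b_w(s)=b_w(s)\,\psi_2(\chi_{w_0}(\gamma_w(s),s)).
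\]
Define a vector $\Phi_m(\psi_1)\in\B^\Al$ and a linear form $\ell_k(\psi_2)$ on
$\B^\Al$ by
\[
\Phi_m(\psi_1)_i=\sum_{\substack{w=w_0\dots w_m\\ w_m=i}}h_{\beta_w,\tilde a_w},
\qquad
\langle\ell_k(\psi_2),H\rangle=\sum_{w=w_0\dots w_k}H_{w_0}(\gamma_w,\tilde b_w).
\]
They depend linearly on $\psi_1$ and $\psi_2$. By \eqref{eq:basic},
\eqref{eq:weights} and \eqref{eq:distortion}, we have, uniformly in $m$ and
$k$,
\begin{equation}\label{eq:uniform}
\norm{\Phi_m(\psi_1)}\leq K|\psi_1|_{\Co^p(U)},\qquad
\norm{\ell_k(\psi_2)}\leq K|\psi_2|_{\Co^q(U)}.
\end{equation}

Expanding $\langle\ell_k(\psi_2),\Lp^n\Phi_m(\psi_1)\rangle$ gives one term for
each word $w=w_0\dots w_{m+n+k}$. This term is the pairing of two graphs in
the chart $\chi_{w_{m+n}}$. Their intersection point lies on a $w$-orbit which
starts on $\{s=0\}$ and ends on $\{u=0\}$, so it is $x_{m+n}(w)$. The term is
therefore $W(w)\psi_1(x_m(w))\psi_2(x_{m+n}(w))$, and we get the exact identity
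\begin{equation}\label{eq:exact}
\langle\ell_k(\psi_2),\Lp^n\Phi_m(\psi_1)\rangle
=\int\psi_1\cdot\psi_2\circ T^n\dd\mu_{m,n+k}.
\end{equation}

Put
\[
\tau_1(\psi_1)=\frac1c\lim_L\frac1L\sum_{L<m\leq2L}\Pi_\sigma\Phi_m(\psi_1),
\qquad
\tau_2(\psi_2)=\lim_L\frac1L\sum_{L<k\leq2L}\ell_k(\psi_2)|_F.
\]
These limits exist and define bounded linear maps, by \eqref{eq:uniform} and
because $F$ is finite dimensional. Fix $n$, average \eqref{eq:exact} over
$L<m,k\leq2L$, and let $L\to\infty$. The average of the $\mu_{m,n+k}$ differs
from $\mu_L$ by at most $Kn/L$ in total variation. So the right side tends to
$c\int\psi_1\cdot\psi_2\circ T^n\dd\mu$, by Lemma \ref{lem:limit}. On the left
side, \eqref{eq:decomp} and \eqref{eq:uniform} allow us to replace $\Lp^n$ by
$M^n\Pi_\sigma$, with an error at most
$K\sigma^n|\psi_1|_{\Co^p(U)}|\psi_2|_{\Co^q(U)}$. After this replacement the
average tends to $c\,\tau_2(\psi_2)M^n\tau_1(\psi_1)$. This proves
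\eqref{eq:main}.
\end{proof}

\section{Proof of the main theorem}\label{sec:end}

We return to the assumptions of Theorem \ref{thm:main}. Decreasing $\sigma$ if
necessary, we assume that $\sigma<1$.

\subsection{Potentials on the Grassmannian}
We first reduce the case $\iota=0$ to the case $\iota=1$. On the Grassmannian
of $d_s$-planes, consider
\[
\hat T(x,E)=(Tx,DT(x)E),\qquad \hat\Lambda=\{(x,E^s(x)):x\in\Lambda\}.
\]
The map $\hat T$ is $\Co^{r-1}$, with $r-1\geq p+q>1$. The projection $\pr$ to
$X$ is a topological conjugacy from $\hat T|_{\hat\Lambda}$ to $T|_\Lambda$.

We check that $\hat\Lambda$ is hyperbolic with the same rates $\lambda$ and
$\nu$. Over $\hat\Lambda$, the vertical bundle $V=\ker D\pr$ is
$\Hom(E^s,E^u)$, and $D\hat T^{-n}$ acts on it by
$\xi\mapsto DT^{-n}\xi DT^n$. This map has norm at most $K(\nu/\lambda)^n$.
Choose a continuous complement of $V$, and identify it with $E^u\oplus E^s$
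through $D\pr$. The bundles $V\oplus E^u$ and $V\oplus E^s$ are invariant, and
$D\hat T$ is block triangular on each of them.

On $V\oplus E^u$, the norm of $D\hat T^{-n}$ is at most
$K\sum_{k=0}^n(\nu/\lambda)^k\lambda^{-(n-k)}\leq K\lambda^{-n}$. On
$V\oplus E^s$, write $D\hat T(\xi,y)=(\mathsf a\xi+\mathsf cy,\mathsf dy)$. The
series $-\sum_{k\geq0}\mathsf a^{-k-1}\mathsf c\,\mathsf d^k$ converges
uniformly. Its graph is a continuous invariant complement of $V$ in
$V\oplus E^s$, on which $\|D\hat T^n\|\leq K\nu^n$. This proves
\eqref{eq:hyp} for $\hat T$.

The set $\hat\Lambda$ is also locally maximal. Indeed, if the full orbit of
$(x,E)$ stays close to $\hat\Lambda$, then $x\in\Lambda$. Moreover, each
$DT^nE$ is the graph of a map $\xi_n\in\Hom(E^s,E^u)$, and these maps are
uniformly bounded. Letting $n\to\infty$ in $\xi_0=DT^{-n}\xi_nDT^n$ gives
$\xi_0=0$, that is, $E=E^s(x)$.

Now $\phi$ is an ordinary $\Co^{r-1}$ potential for $\hat T$, and it equals
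$\bar\phi\circ\pr$ on $\hat\Lambda$. Apply the case $\iota=1$, with $r-1$ in
place of $r$, to $\hat T$ on a relatively compact neighborhood of
$\hat\Lambda$ and to the observables $\psi_1\circ\pr$ and $\psi_2\circ\pr$. The
conjugacy identifies the two variational problems, so this gives the case
$\iota=0$.

From now on $\iota=1$. Existence and uniqueness of $\mu$ are part of Theorem
\ref{thm:bowen}.

\subsection{Passing to an iterate}
By \eqref{eq:hyp}, for large $N$ the map $T^N$ has one-step rates
$\lambda_N=\lambda^N/K$ and $\nu_N=K\nu^N$ with
$C_0\max(\lambda_N^{-p},\nu_N^q)<\sigma^N$. The set $\Lambda$ is mixing and
locally maximal for $T^N$. The equilibrium measure of
$\phi_N=\sum_{k<N}\phi\circ T^k$ for $T^N$ is still $\mu$. Indeed, if $\rho$ is
$T^N$-invariant, then $\bar\rho=N^{-1}\sum_{k<N}T^k_*\rho$ is $T$-invariant and
\[
h_\rho(T^N)+\int\phi_N\dd\rho=N\Bigl(h_{\bar\rho}(T)+\int\phi\dd\bar\rho\Bigr),
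\]
so $\mu$ is a maximizer.

Proposition \ref{prop:core}, applied on a small neighborhood of $\Lambda$,
gives $F$, $M$, $\tau_1$, $\tau_2$ for $T^N$, with rate $\sigma^N$. On the space
$F^N$, define
\begin{gather*}
\tilde M(y_0,\dots,y_{N-1})=(My_{N-1},y_0,\dots,y_{N-2}),\\
\tilde\tau_1(\psi)=(\tau_1(\psi),0,\dots,0),\qquad
\tilde\tau_2(\psi)y=\sum_{k=0}^{N-1}\tau_2(\psi\circ T^k)y_k.
\end{gather*}
If $n=mN+k$ with $0\leq k<N$, then
\[
\tilde\tau_2(\psi_2)\tilde M^n\tilde\tau_1(\psi_1)
=\tau_2(\psi_2\circ T^k)M^m\tau_1(\psi_1).
\]
So these objects satisfy \eqref{eq:main} for $T$. We drop the tildes.

\subsection{The peripheral spectrum}
Write $F=F_-\oplus F_+$, where $F_-$ is the sum of the generalized eigenspaces
of $M$ for the eigenvalues of modulus less than $1$, and $F_+$ is the sum of
the others. Let $\Pi_+$ be the projection onto $F_+$. Since $\mu$ is mixing and
$\sigma<1$, \eqref{eq:main} shows that the sequence
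\[
n\longmapsto\tau_2(\psi_2)M^n\Pi_+\tau_1(\psi_1)-\mu(\psi_1)\mu(\psi_2)
\]
tends to $0$. Its translates span a finite dimensional space of sequences. On
this space the powers of the shift tend to $0$, while every eigenvalue of the
shift has modulus at least $1$. The space is therefore trivial, and the
sequence vanishes identically.

We may thus replace $F_+$ by $\C$, let $M$ act on this summand as the
identity, and take $\psi\mapsto\mu(\psi)$ for the corresponding components of
$\tau_1$ and $\tau_2$. This does not change $\tau_2(\psi_2)M^n\tau_1(\psi_1)$.
Now $1$ is a simple eigenvalue of $M$, and the other eigenvalues have modulus
less than $1$. Theorem \ref{thm:main} is proved.\qed

\section{Relationships with earlier work}\label{sec:relations}

\subsection{Gou\"ezel--Liverani}
The closest earlier work is \cite{GL08} itself, together with \cite{GL06}. The
norm \eqref{eq:norm} is an analogue, in graph coordinates, of their norm for
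$\iota=1$, with the same exponents. The principle of using expansion for the
highest derivative and contraction for the lower ones is also theirs.

The simplification comes from the magnification. In Lemma \ref{lem:main}, the
lower order terms of the chain rule are small, and all graphs are close to the
single graph $\gamma=0$. This is why finitely many explicit linear forms can
replace the weak norms and the compact embedding. The coding removes the
truncation and the partitions of unity, and classical mixing replaces the
analysis of peripheral eigenvectors.

On the other hand, our space depends on $\sigma$ and on the coding. We do not
address the other results of \cite{GL08}, such as the construction of the
Gibbs measure without coding or its smooth dependence on parameters.

\subsection{Baladi--Tsujii}
The Fourier analytic spaces of \cite{BT07,BT08} apply to $\Co^{r-1}$ weights,
and in \cite{BT08} also to bundle maps, for real exponents with $p+q<r-1$. The
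bound on the essential spectral radius in \cite{BT08} is finer than the one
considered here. It is reported in \cite{GL08}, following Tsujii, that such
spaces can also be adapted to Gibbs measures. That route goes through
Littlewood--Paley estimates, which we do not need.

\subsection{Markov partitions and graphs}
The mixed coordinates \eqref{eq:cross} over a Markov partition were used by
Rugh \cite{Rug} and Fried \cite{Fr} for analytic systems. J\'ez\'equel and Zung
\cite{JZ} developed a $\Co^\infty$ version of Rugh's method, using the spaces
of \cite{BT08}. Taylor polynomials give finite rank approximations in Ruelle's
work on expanding maps \cite{Ru90}. Magnified charts and graph transforms are
the usual tools of stable manifold theory \cite[Section 6.2]{KH}. Our pairs are
a variant of the standard pairs of Dolgopyat and Chernov \cite{Ch}. The
measures $\mu_{m,k}$ are finite volume Gibbs states in the sense of
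\cite{Ru78}. Finally, lifting the dynamics to the Grassmannian in order to
make a potential smooth is a known device, used for instance by Faure and
Tsujii \cite{FT}.

\end{document}
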